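\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{coro}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}(M)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[An index count on astheno-K\"ahler manifolds]{An index count for the
Bott-Chern and Aeppli numbers of astheno-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chiose-R\u asdeaconu obstruction to
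astheno-K\"ahler metrics by factoring the complex Laplacian and adding the
indices of the two factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq 2,$ and let
$\omega$ be the fundamental form of a Hermitian metric on $M.$ When $d\omega=0,$
the $\ddbar$-lemma makes the Bott-Chern and Aeppli cohomologies of $M$ agree. In
general they differ, and one may ask how much of this agreement survives under
weaker assumptions on $\omega.$

\smallskip

One such assumption is the {\it astheno-K\"ahler} condition
$$
\ddbar\omega^{n-2}=0
$$
of Jost and Yau \cite{jy}, who showed that it forces the holomorphic $1$-forms
to be closed. Chiose and R\u asdeaconu \cite{cr} discovered that it also keeps
the two cohomologies within one dimension of each other in bidegree $(0,1).$

\begin{main}[Chiose, R\u asdeaconu]
\label{A}
If $M$ carries an astheno-K\"ahler metric, then
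\begin{equation}
\label{ineq}
h^{0,1}_{BC}(M)\leq h^{0,1}_A(M)\leq h^{0,1}_{BC}(M)+1.
\end{equation}
\end{main}

The content of the theorem is the upper bound. The only earlier proof known to
us in arbitrary dimension is the one in \cite{cr}. It invokes Gauduchon's
theorem \cite{ga} to find a second metric, conformal to $\omega,$ which defines
a degree on $H^{0,1}_A(M).$ It then determines the range of the complex
Laplacian of that metric from the kernel of the adjoint, and solves a Poisson
equation to represent each class of degree zero by a form $\alpha$ with
$\partial\alpha$ primitive. Finally, it returns to $\omega$ and integrates by
parts to show that $\alpha$ is closed. For surfaces, an argument of the same
shape is given by Ornea, Verbitsky and Vuletescu \cite[Theorem 2.3]{ovv},
following, among others, Teleman \cite{te}. There the range of the Laplacian is
found from its index, Hopf's maximum principle and a Gauduchon metric.

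\smallskip

The purpose of this note is to show that the range of the Laplacian need not be
determined at all. Let $Z$ be the space of $\ddbar$-closed $(0,1)$-forms, and
let $D\alpha$ be the trace of $i\partial\alpha$ with respect to $\omega.$ The
complex Laplacian of $\omega$ is the composition
\begin{equation}
\label{factor}
\Cinf\xrightarrow{\ \bar\partial\ }Z\xrightarrow{\ D\ }\Cinf.
\end{equation}
The first map has kernel $\CC$ and cokernel $H^{0,1}_A(M).$ If $\omega$ is
astheno-K\"ahler, the second has kernel $H^{0,1}_{BC}(M).$ Their indices add up
to the index of a Laplacian, which is zero, and this says that
\begin{equation}
\label{formula}
h^{0,1}_A(M)=h^{0,1}_{BC}(M)+1-\dim\coker D.
\end{equation}

The details are given in Section \ref{obstruction}. Gauduchon's theorem, the
second metric, the degree and the choice of representatives all disappear, and
Hopf's maximum principle is not used. The one step of the upper bound that we
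keep from \cite{cr} is the integration by parts, which extends that of Jost and
Yau. It is proved in full in Lemma \ref{identity}. The vanishing of the index is
classical, and is one of the ingredients of Gauduchon's theorem. Our
contribution is to read (\ref{formula}) off the factorization (\ref{factor}).

\smallskip

The proof uses only the sign of $i\ddbar\omega^{n-2},$ so it also gives:

\begin{coro}
\label{B}
Both (\ref{ineq}) and (\ref{formula}) hold whenever $i\ddbar\omega^{n-2}\leq 0.$
\end{coro}

In Section \ref{upper} we use (\ref{formula}) to decide when the upper bound is
attained, and apply the answer to Vaisman manifolds.

\section{Cohomologies and indices}
\label{prelim}

All functions and forms are smooth and complex valued.

\subsection{The Bott-Chern and Aeppli groups in bidegree $(0,1)$}

With $Z=\{\alpha\in\mathcal A^{0,1}(M)\,|\,\ddbar\alpha=0\}$ as above, the
definitions of the two groups read
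$$
H^{0,1}_{BC}(M)=\{\alpha\in Z\,|\,d\alpha=0\},\qquad
H^{0,1}_A(M)=Z/\bar\partial\,\Cinf.
$$
Their dimensions are denoted by $h^{0,1}_{BC}(M)$ and $h^{0,1}_A(M).$ The
following well-known fact does not involve a metric.

\begin{lemma}
\label{lower}
The natural maps from $H^{0,1}_{BC}(M)$ to $H^{0,1}_A(M)$ and to
$H^1_{dR}(M,\CC)$ are injective. In particular, $h^{0,1}_{BC}(M)$ is finite.
\end{lemma}

\begin{proof}
A form in the kernel of either map is closed and equal to $\bar\partial f$ for
some function $f.$ Then $\ddbar f=0,$ so the real and imaginary parts of $f$ are
harmonic in every holomorphic chart. Since $M$ is compact and connected, they
are constant, and $\bar\partial f=0.$
\end{proof}

\subsection{Two standard facts about the index}

A linear map $T$ between vector spaces has {\it finite index} if its kernel and
cokernel are finite dimensional. In that case, $\ind T=\dim\ker T-\dim\coker T.$
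Any two composable linear maps give an exact sequence
$$
0\to\ker S\to\ker TS\xrightarrow{S}\ker T\to\coker S
\xrightarrow{T}\coker TS\to\coker T\to 0.
$$
Hence, if $T$ and $TS$ have finite index, then so does $S,$ and
\begin{equation}
\label{add}
\ind TS=\ind S+\ind T.
\end{equation}
This is linear algebra, and no topology on the spaces is needed.

\smallskip

The second fact is the Fredholm alternative, the only result from elliptic
theory that we quote.

\begin{thm}
\label{fredholm}
Let $M$ be a compact Riemannian manifold without boundary. If a differential
operator $P:\Cinf\to\Cinf$ differs from a non-zero constant multiple of $d^*d$
by an operator of order at most one, then $P$ has finite index and $\ind P=0.$
\end{thm}

Indeed, the index of an elliptic operator is finite and depends only on the
principal symbol, and it vanishes for the formally self-adjoint operator $d^*d$
\cite[Chapter III, \S\S 5 and 7]{lm}.

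\section{The obstruction}
\label{obstruction}

In local coordinates, write $\omega=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ and
$\alpha=\sum\alpha_{\bar k}\,d\bar z_k.$ The trace map $D:Z\to\Cinf$ and the
composition $P=D\bar\partial$ in (\ref{factor}) are
$$
D\alpha=\frac{n\,i\partial\alpha\wedge\omega^{n-1}}{\omega^n}
=\sum_{j,k}g^{j\bar k}\frac{\partial\alpha_{\bar k}}{\partial z_j},
\qquad
Pf=\sum_{j,k}g^{j\bar k}\frac{\partial^2f}{\partial z_j\partial\bar z_k}.
$$
The second order terms of $P$ are those of $-\frac12d^*d,$ so $\ind P=0$ by
Theorem \ref{fredholm}. Below, $\|\cdot\|$ is the $L^2$ norm defined by the
metric and its volume form $\omega^n/n!.$

\begin{lemma}
\label{identity}
For every Hermitian metric $\omega$ and every $\alpha\in Z,$
$$
\|d\alpha\|^2-\|D\alpha\|^2
=\frac{1}{(n-2)!}\int_M\alpha\wedge\bar\alpha\wedge\ddbar\omega^{n-2}.
$$
\end{lemma}

\begin{proof}
Since $\ddbar\alpha=0$ and $\ddbar\bar\alpha=0,$ the Leibniz rule gives
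\begin{equation}
\label{leibniz}
\ddbar(\alpha\wedge\bar\alpha)
=\bar\partial\alpha\wedge\overline{\bar\partial\alpha}
-\partial\alpha\wedge\overline{\partial\alpha}.
\end{equation}
At a given point, choose $(1,0)$-covectors $e_j$ with
$\omega=i\sum e_j\wedge\bar e_j,$ and write
$$
\partial\alpha=\sum_{j,k}a_{jk}\,e_j\wedge\bar e_k,\qquad
\bar\partial\alpha=\sum_{j<k}b_{jk}\,\bar e_j\wedge\bar e_k.
$$
Multiplication by $\omega^{n-2}/(n-2)!$ sends each monomial
$e_j\wedge e_k\wedge\bar e_j\wedge\bar e_k,$ $j<k,$ to $\omega^n/n!,$ and kills
the other basis monomials of type $(2,2).$ The coefficient of
$e_j\wedge e_k\wedge\bar e_j\wedge\bar e_k$ in (\ref{leibniz}) is
$$
|b_{jk}|^2+|a_{jk}|^2+|a_{kj}|^2-a_{jj}\bar a_{kk}-a_{kk}\bar a_{jj}.
$$
Summing over $j<k$ gives
$\sum_{j<k}|b_{jk}|^2+\sum_{j,k}|a_{jk}|^2-|\sum_ja_{jj}|^2.$ In other words,
$$
\ddbar(\alpha\wedge\bar\alpha)\wedge\frac{\omega^{n-2}}{(n-2)!}
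=\left(|d\alpha|^2-|D\alpha|^2\right)\frac{\omega^n}{n!}.
$$
Now integrate, and move $\ddbar$ onto $\omega^{n-2}$ by Stokes' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The lower bound is Lemma \ref{lower}. Let $\omega$ be astheno-K\"ahler. By Lemma
\ref{identity}, $\|D\alpha\|=\|d\alpha\|$ on $Z,$ so $\ker D=H^{0,1}_{BC}(M).$
This space is finite dimensional and the range of $D$ contains that of $P,$ so
$D$ has finite index. The map $\bar\partial:\Cinf\to Z$ has kernel $\CC$ and
cokernel $H^{0,1}_A(M).$ Therefore, by (\ref{add}),
$$
0=\ind P=\ind\bar\partial+\ind D
=\left(1-h^{0,1}_A(M)\right)+\left(h^{0,1}_{BC}(M)-\dim\coker D\right).
$$
This is (\ref{formula}), and the upper bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The hypothesis means that, for every $(0,1)$-form $\alpha,$
$$
\alpha\wedge\bar\alpha\wedge\ddbar\omega^{n-2}
=i\bar\alpha\wedge\alpha\wedge i\ddbar\omega^{n-2}\leq 0.
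$$
Lemma \ref{identity} now gives $\|d\alpha\|\leq\|D\alpha\|$ on $Z.$ Since $D$
vanishes on closed forms, we still have $\ker D=H^{0,1}_{BC}(M),$ and the rest
of the proof is unchanged.
\end{proof}

\begin{rmk}
The argument in \cite{cr} also identifies $H^{0,1}_{BC}(M)$ with the kernel of
the degree
$$
L:H^{0,1}_A(M)\to\CC,\qquad
L(\alpha)=\int_M\partial\alpha\wedge u\,\omega^{n-1}
=\frac{1}{in}\int_M(D\alpha)\,u\,\omega^n,
$$
where $u$ is a positive function with $\ddbar(u\,\omega^{n-1})=0.$ This too
follows from (\ref{formula}). Clearly $L$ vanishes on $H^{0,1}_{BC}(M),$ which
settles the case where the two groups coincide. Otherwise, $H^{0,1}_{BC}(M)$ is
a hyperplane in $H^{0,1}_A(M)$ and $D$ is onto. A form with $D\alpha=1$ then
shows that $L\neq 0,$ so $\ker L$ is that hyperplane.
\end{rmk}

\section{Attaining the upper bound in (\ref{ineq})}
\label{upper}

\begin{prop}
\label{criterion}
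Suppose that $i\ddbar\omega^{n-2}\leq 0.$ Then $h^{0,1}_A(M)=h^{0,1}_{BC}(M)+1$
if and only if $D\alpha$ is a strictly positive function for some $\alpha\in Z.$
\end{prop}

\begin{proof}
If the equality holds, $D$ is onto by (\ref{formula}). If it fails, then
$h^{0,1}_A(M)=h^{0,1}_{BC}(M)$ by Corollary \ref{B}, so every $\alpha\in Z$ is
the sum of a closed form and a form $\bar\partial f.$ As $P$ is a real operator,
$\operatorname{Re}D\alpha=P(\operatorname{Re}f),$ and this is non-positive at a
maximum point of $\operatorname{Re}f.$
\end{proof}

\begin{ex}
Let $(M,\omega)$ be a compact Vaisman manifold, so that
$d\omega=\theta\wedge\omega$ for a non-zero parallel $1$-form $\theta.$ Put
$\alpha=-\theta^{0,1}$ and $\omega_0=i\partial\alpha.$ Since $d\theta=0,$ we
have $\bar\partial\alpha=0,$ and $\omega_0$ is real and closed. It is known
\cite[Section 6]{ve} that $\omega_0$ is semipositive of rank $n-1$ and that,
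after multiplying $\omega$ by a positive constant,
$$
\omega=\omega_0+i\bar\alpha\wedge\alpha.
$$
By (\ref{leibniz}), $i\ddbar(i\bar\alpha\wedge\alpha)=-\omega_0^2.$ Hence
$$
i\ddbar\omega^{n-2}=-(n-2)\,\omega_0^{n-1}\leq 0,
$$
as observed by Angella, Guedj and Lu \cite[Proposition 3.10]{agl}. Moreover,
$D\alpha$ is the trace of $\omega_0,$ which is strictly positive. Proposition
\ref{criterion} gives
$$
h^{0,1}_A(M)=h^{0,1}_{BC}(M)+1.
$$
In \cite{cr}, this equality is deduced from the full computation of the
Bott-Chern cohomology of Vaisman manifolds by Istrati and Otiman \cite{io}.
\end{ex}

\begin{thebibliography}{OVV}

\bibitem[AGL]{agl}
D. Angella, V. Guedj, C. H. Lu,
{\em Plurisigned hermitian metrics.}
arXiv:2207.04705.

\bibitem[CR]{cr}
I. Chiose, R. R\u asdeaconu,
{\em Remarks on astheno-K\"ahler manifolds, Bott-Chern and Aeppli cohomology
groups.}
arXiv:2210.14126.

\bibitem[Ga]{ga}
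P. Gauduchon,
{\em Le th\'eor\`eme de l'excentricit\'e nulle.}
C. R. Acad. Sci. Paris S\'er. A-B {\bf 285} (1977), no. 5, A387--A390.

\bibitem[IO]{io}
N. Istrati, A. Otiman,
{\em Bott-Chern cohomology of compact Vaisman manifolds.}
arXiv:2206.07312.

\bibitem[JY]{jy}
J. Jost, S.-T. Yau,
{\em A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds
and rigidity theorems in Hermitian geometry.}
Acta Math. {\bf 170} (1993), 221--254; correction, {\bf 173} (1994), 307.

\bibitem[LM]{lm}
H. B. Lawson, M.-L. Michelsohn,
{\em Spin geometry.}
Princeton Mathematical Series 38, Princeton University Press, 1989.

\bibitem[OVV]{ovv}
L. Ornea, M. Verbitsky, V. Vuletescu,
{\em Classification of non-K\"ahler surfaces and locally conformally K\"ahler
geometry.}
arXiv:1810.05768.

\bibitem[Te]{te}
A. Teleman,
{\em The pseudo-effective cone of a non-K\"ahlerian surface and applications.}
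Math. Ann. {\bf 335} (2006), 965--989.

\bibitem[Ve]{ve}
M. Verbitsky,
{\em Theorems on the vanishing of cohomology for locally conformally
hyper-K\"ahler manifolds.}
Proc. Steklov Inst. Math. {\bf 246} (2004), 54--78; arXiv:math/0302219.

\end{thebibliography}

\end{document}
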